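\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{notation}{Notation}[section]
\newtheorem{definition}[notation]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[notation]{Theorem}
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[notation]{Lemma}
\newtheorem{fact}[notation]{Fact}
\theoremstyle{remark}
\newtheorem{example}[notation]{Example}
\newtheorem{remark}[notation]{Remark}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Um}{U_q(\mathfrak{n}^-)}
\newcommand{\Up}{U_q(\mathfrak{n}^+)}
\newcommand{\Nq}{\mathbb{N}[q^{\pm1}]}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\ze}[2]{{}_{\bi}\zeta_{#1}^{#2}}

\begin{document}
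\title[Extremal vectors and transition matrices]{Extremal vectors and the
positivity of the transition matrices from canonical bases to PBW bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak{g}$ be a complex simple Lie algebra and $\Um$ the negative part
of its quantized enveloping algebra. We first show, by a direct induction on a
reduced word, that each PBW coefficient of an element $x\in\Um$ is a power of
$q$ times one matrix coefficient of $x$, taken between two tensor products of
extremal vectors. We then take $\mathfrak{g}$ of type $ADE$ and $x$ in the
canonical basis. These matrix coefficients lie in $\Nq$ by Lusztig's positivity
of the structure constants. This gives a short proof of the theorem of Lusztig
(adapted words) and Kato (all words) that the canonical basis has a positive
expansion in every PBW basis. The proof uses no bilinear form, no crystal
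operator, and no theorem on the compatibility of the canonical basis with the
braid group action.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{notation}
Throughout, $\mathbb{N}=\{0,1,2,\dots\}$ and $q$ is an indeterminate.
\end{notation}

Let $\mathfrak{g}$ be a complex simple Lie algebra, and let $w_0$ be the longest
element of its Weyl group, of length $N$. Every reduced word
$\bi=(i_1,\dots,i_N)$ of $w_0$ gives a PBW basis
$\{F_{\bi}^{\bc}\}_{\bc\in\mathbb{N}^N}$ of $\Um$. For $x\in\Um$ we write
\[
x=\sum_{\bc\in\mathbb{N}^N}\ze{\bc}{x}\,F_{\bi}^{\bc}
\qquad\text{with }\ze{\bc}{x}\in\mathbb{Q}(q).
\]

The first half of this paper identifies $\ze{\bc}{x}$ with a matrix coefficient.
For an integral weight $\gamma$, let $v_\gamma$ be the extremal vector of weight
$\gamma$ in the finite dimensional simple module having $\gamma$ as an extremal
weight, and let $f_\gamma$ be the linear form dual to it. Put
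\[
\mu_k=-c_k\,s_{i_1}\cdots s_{i_k}\varpi_{i_k},\qquad
\nu_k=-c_k\,s_{i_1}\cdots s_{i_{k-1}}\varpi_{i_k}\qquad(1\leq k\leq N).
\]

\begin{theoremintro}\label{intro1}
There is an explicit integer $e(\bi,\bc)$ such that, for all $x\in\Um$,
\[
\ze{\bc}{x}=q^{e(\bi,\bc)}\,(f_{\nu_1}\otimes\cdots\otimes f_{\nu_N})
\bigl(x\,(v_{\mu_1}\otimes\cdots\otimes v_{\mu_N})\bigr).
\]
\end{theoremintro}

This is Theorem \ref{formula} in the text. Its proof removes the first letter of
$\bi$ by means of two elementary lemmas, and does not involve the canonical
basis.

In the second half we turn to the canonical basis $\B$ of $\Um$. In type $ADE$,
Lusztig's positivity of the product and the coproduct implies at once that each
$b\in\B$ acts with coefficients in $\Nq$ on pure tensors of canonical basis
vectors. Both tensors of extremal vectors in Theorem \ref{intro1} are of this
kind, so we obtain the following.

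\begin{theoremintro}\label{intro2}
Let $\mathfrak{g}$ be of type $ADE$. Then $\ze{\bc}{b}\in\Nq$ for every reduced
word $\bi$ of $w_0$, every $b\in\B$ and every $\bc\in\mathbb{N}^N$.
\end{theoremintro}

It is proved as Theorem \ref{main}, together with the version for $\Up$.

Theorem \ref{intro2} is known, and only the proof is offered as new. Lusztig
\cite[Corollary 10.7]{L90} obtained it geometrically for words adapted to a
quiver. Kato \cite[Theorem 4.17]{Kato} treated all words using
Khovanov--Lauda--Rouquier algebras; see also McNamara \cite{McN}. Oya \cite{Oya}
deduced it from Lusztig's positivity of the structure constants, by a
computation in a representation of the quantized function algebra. The shortest
earlier proofs that we know are the one in the appendix of \cite{Oya}, suggested
by Kimura, and Kimura's variant in \cite{Kim}. Both start from the same
positivity theorem as we do. In addition, they need the behaviour of the
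bilinear form of $\Um$ under the braid group action, and a theorem relating that
action to $\B$. Our proof dispenses with these two inputs. The Appendix makes
the comparison precise.

The ideas behind Theorem \ref{intro1} also have a history. Oya \cite{Oya}
recovers PBW coefficients from matrix coefficients, as a limit over large highest
weights. Our weights $\mu_k,\nu_k$ come from the description of dual root vectors
as quantum minors by Geiss, Leclerc and Schr\"oer \cite[Proposition 7.4]{GLS}.
Up to conventions, Theorem \ref{intro1} could be assembled from that description
and the orthogonality of PBW bases \cite[38.2.3]{Lbook}. The point here is that it
can be proved directly, without either result. The idea of getting positivity by
writing a dual PBW element as a product of positive factors is due to Kimura
\cite{Kim}.

\section{Preliminaries I: quantized enveloping algebras and their modules}

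\subsection{The algebra $U_q(\mathfrak{g})$ and the PBW bases}
Our conventions are those of \cite{Lbook} with $v=q$, which are also those of
\cite{Oya}.

\begin{notation}
We write $\alpha_i$, $\alpha_i^\vee$, $\varpi_i$, $s_i$ $(i\in I)$ for the simple
roots, simple coroots, fundamental weights and simple reflections, $P$ for the
weight lattice and $W$ for the Weyl group. The $W$-invariant form $(\ ,\ )$ on
weights is normalized so that short roots have square length $2$. Put
$q_i=q^{(\alpha_i,\alpha_i)/2}$.

The $\mathbb{Q}(q)$-algebra $U_q(\mathfrak{g})$ has the Chevalley generators
$E_i,F_i$, with divided powers $E_i^{(n)}=E_i^n/[n]_i!$ and
$F_i^{(n)}=F_i^n/[n]_i!$, where $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. The $F_i$
generate $\Um$ and the $E_i$ generate $\Up$. A \emph{module} is a finite
dimensional $U_q(\mathfrak{g})$-module $M=\bigoplus_{\gamma\in P}M_\gamma$ of
type $1$. For $\alpha$ in the root lattice, the element $K_\alpha$ acts on
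$M_\gamma$ by $q^{(\alpha,\gamma)}$. We set $K_i=K_{\alpha_i}$ and denote by
$U_i$ the Hopf subalgebra generated by $E_i,F_i,K_i^{\pm1}$. The coproduct
satisfies \cite[3.1.5]{Lbook}
\begin{align}
\Delta(F_i)&=F_i\otimes K_i^{-1}+1\otimes F_i,\label{coF}\\
\Delta(E_i^{(n)})&=\sum_{a+b=n}q_i^{ab}\,E_i^{(a)}K_i^{b}\otimes E_i^{(b)}.
\label{coE}
\end{align}
\end{notation}

\begin{definition}[{\cite[37.1.3]{Lbook}}]
Let $T_i$ be Lusztig's automorphism $T''_{i,1}$ of $U_q(\mathfrak{g})$. On the
generators of $\Um$ it is given by
\[
T_i(F_i)=-K_i^{-1}E_i,\qquad
T_i(F_j)=\sum_{r+s=-\langle\alpha_j,\alpha_i^\vee\rangle}
(-1)^rq_i^{r}F_i^{(r)}F_jF_i^{(s)}\quad(j\neq i).
\]
\end{definition}

\begin{fact}[{\cite[5.2, 37.1.2]{Lbook}}]\label{T}
Every module $M$ carries a linear automorphism, also written $T_i$, with the
following properties.
\begin{itemize}
\item[(i)] $T_i(um)=T_i(u)\,T_i(m)$ for $u\in U_q(\mathfrak{g})$ and $m\in M$.
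\item[(ii)] $T_i$ maps $M_\gamma$ onto $M_{s_i\gamma}$ and preserves every
$U_i$-submodule of $M$.
\item[(iii)] If $m\in M_\gamma$, $F_im=0$ and
$\langle\gamma,\alpha_i^\vee\rangle=-n\leq0$, then $T_i(m)=E_i^{(n)}m$.
\end{itemize}
\end{fact}

\begin{definition}[PBW bases]
For a reduced word $\bi=(i_1,\dots,i_l)$ of any element of $W$, and for
$\bd\in\mathbb{N}^l$, put
\[
F_{\bi}^{\bd}=F_{i_1}^{(d_1)}\,T_{i_1}(F_{i_2}^{(d_2)})\cdots
T_{i_1}\cdots T_{i_{l-1}}(F_{i_l}^{(d_l)}).
\]
These elements lie in $\Um$. If $\bi$ is a reduced word of $w_0$, they form a
basis of $\Um$, the PBW basis attached to $\bi$ \cite[40.1.3, 40.2.2]{Lbook}.
\end{definition}

\subsection{Extremal vectors}
For $\gamma\in P$, let $V(\gamma)$ be the simple module whose highest weight
$\lambda$ is the dominant element of $W\gamma$. Thus $V(w\gamma)=V(\gamma)$ for
$w\in W$, and $\dim V(\gamma)_\gamma=1$. Suppose that
$\langle\gamma,\alpha_i^\vee\rangle=-n\leq0$. Then the weights of $V(\gamma)$ in
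$\gamma+\mathbb{Z}\alpha_i$ are
\begin{equation}\label{string}
\gamma,\ \gamma+\alpha_i,\ \dots,\ \gamma+n\alpha_i=s_i\gamma .
\end{equation}
Once a highest weight vector $v_\lambda$ is fixed, there is a unique family of
vectors $v_\gamma\in V(\lambda)_\gamma$ $(\gamma\in W\lambda)$ extending it such
that, whenever $\langle\gamma,\alpha_i^\vee\rangle=-n\leq0$,
\begin{equation}\label{ext}
F_i^{(n)}v_{s_i\gamma}=v_\gamma,\qquad E_i^{(n)}v_\gamma=v_{s_i\gamma}
\end{equation}
(see \cite[39.3.7]{Lbook}). These are the \emph{extremal vectors}.

\begin{notation}
Let $f_\gamma$ be the linear form on $V(\gamma)$ which sends $v_\gamma$ to $1$ and
vanishes on the other weight spaces. For $\bga=(\gamma_1,\dots,\gamma_l)\in P^l$,
put $s_i\bga=(s_i\gamma_1,\dots,s_i\gamma_l)$ and
\[
V(\bga)=\bigotimes_{k=1}^lV(\gamma_k),\qquad
v_{\bga}=\bigotimes_{k=1}^lv_{\gamma_k},\qquad
f_{\bga}=\bigotimes_{k=1}^lf_{\gamma_k},
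\]
the factors being ordered from left to right. For $l=0$ these are the trivial
module $\mathbb{Q}(q)$, the vector $1$ and the identity map.
\end{notation}

\section{PBW coefficients as matrix coefficients}\label{sec:formula}

In this section $\mathfrak{g}$ is of arbitrary finite type.

\subsection{Two lemmas}

\begin{lemma}\label{reflect}
Let $\bga\in P^l$ satisfy $\langle\gamma_k,\alpha_i^\vee\rangle\leq0$ for all $k$.
Then, on $V(\bga)$,
\[
T_i(v_{\bga})=v_{s_i\bga},\qquad
f_{s_i\bga}\circ T_i=f_{\bga},\qquad
f_{s_i\bga}\circ F_i=0.
\]
\end{lemma}

\begin{proof}
Put $n_k=-\langle\gamma_k,\alpha_i^\vee\rangle$ and $n=\sum_kn_k$. The weight
spaces of $V(\gamma_k)$ with weights in $\gamma_k+\mathbb{Z}\alpha_i$ span a
$U_i$-submodule $S_k$, and the remaining ones span a complementary
$U_i$-submodule. Hence $S=S_1\otimes\cdots\otimes S_l$ has a $U_i$-stable
complement in $V(\bga)$ on which $f_{\bga}$ and $f_{s_i\bga}$ vanish. This
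complement is also $T_i$-stable, so we may work in $S$.

By \eqref{string}, the lowest and the highest weight spaces of $S$ are the lines
spanned by $v_{\bga}$ and $v_{s_i\bga}$, and $f_{\bga}$, $f_{s_i\bga}$ are the
projections to them. Therefore $f_{s_i\bga}\circ F_i=0$ and $F_iv_{\bga}=0$. By
Fact \ref{T} (iii), $T_i(v_{\bga})=E_i^{(n)}v_{\bga}$. Split off the first tensor
factor and apply \eqref{coE}. Only the term $(a,b)=(n_1,n-n_1)$ survives, and its
coefficient $q_i^{ab}$ cancels the eigenvalue $q_i^{-ab}$ of $K_i^b$ on
$v_{\gamma_1}$. By induction on $l$ and \eqref{ext}, we get
$E_i^{(n)}v_{\bga}=v_{s_i\bga}$. Finally, $T_i$ reverses the order of the weight
spaces of $S$ by Fact \ref{T} (ii), so the first equality implies the second.
\end{proof}

\begin{lemma}\label{pass}
Let $c\in\mathbb{N}$, and let $v=v_{-cs_i\varpi_i}\in V(-c\varpi_i)$. For every
module $M$,
\[
T_i(y)\,(v\otimes m)=v\otimes T_i(y)\,m\qquad(y\in\Um,\ m\in M).
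\]
\end{lemma}

\begin{proof}
The elements $y$ for which this holds for all $m$ form a subalgebra, so we may take
$y=F_j$. If $j=i$, the claim follows from $E_iv=0$ and
$\Delta(K_i^{-1}E_i)=K_i^{-1}E_i\otimes K_i^{-1}+1\otimes K_i^{-1}E_i$.

Let $j\neq i$ and $a=-\langle\alpha_j,\alpha_i^\vee\rangle$. Define
\[
X_0=F_j,\qquad X_{p+1}=X_pF_i-q_i^{a-2p}F_iX_p .
\]
The $q$-binomial theorem gives $X_a=[a]_i!\,T_i(F_j)$. (In type $ADE$ we have
$a\leq1$, and this is just the definition of $T_i(F_j)$.) Let $S$ be the span of the
vectors $F_i^rv$ $(r\in\mathbb{N})$. We show by induction on $p$ that
$X_p(z\otimes m)=z\otimes X_pm$ for all $z\in S$ and $m\in M$.

The weights of $S$ lie in $-c\varpi_i+\mathbb{Z}\alpha_i$, and $-c\varpi_i$ is the
lowest weight of $V(-c\varpi_i)$. So $F_jS=0$, and \eqref{coF} settles the case
$p=0$. If the assertion holds for $p$, then \eqref{coF} gives
\[
X_{p+1}(z\otimes m)=z\otimes X_{p+1}m
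+F_iz\otimes\bigl(X_pK_i^{-1}-q_i^{a-2p}K_i^{-1}X_p\bigr)m .
\]
The last term is zero because $X_p$ has weight $-\alpha_j-p\alpha_i$.
\end{proof}

\subsection{The formula}

\begin{notation}
Let $\bi=(i_1,\dots,i_l)$ be a reduced word and $\bc\in\mathbb{N}^l$. Put
$w_{\leq k}=s_{i_1}\cdots s_{i_k}$, and define $\bmu,\bnu\in P^l$ and
$e(\bi,\bc)\in\mathbb{Z}$ by
\[
\mu_k=-c_kw_{\leq k}\varpi_{i_k},\qquad
\nu_k=-c_kw_{\leq k-1}\varpi_{i_k},\qquad
e(\bi,\bc)=\sum_{j<k}c_j\,(w_{\leq j-1}\alpha_{i_j},\nu_k).
\]
Since $\mu_k$ and $\nu_k$ are $W$-conjugate, $V(\bmu)=V(\bnu)$.
\end{notation}

\begin{theorem}\label{formula}
For all $\bd\in\mathbb{N}^l$,
\begin{equation}\label{delta}
f_{\bnu}(F_{\bi}^{\bd}\,v_{\bmu})=q^{-e(\bi,\bc)}\,\delta_{\bc,\bd}.
\end{equation}
Consequently, if $\bi$ is a reduced word of $w_0$, then
$\ze{\bc}{x}=q^{e(\bi,\bc)}f_{\bnu}(x\,v_{\bmu})$ for all $x\in\Um$.
\end{theorem}

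\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Put $i=i_1$. Let
$\bi',\bc',\bd'$ be obtained from $\bi,\bc,\bd$ by deleting the first entry, and
let $\bmu',\bnu'$ be attached to $(\bi',\bc')$. Then
\[
\bmu=(\mu_1,s_i\bmu'),\qquad \bnu=(\nu_1,s_i\bnu'),\qquad
F_{\bi}^{\bd}=F_i^{(d_1)}T_i(y)\ \text{ with }y=F_{\bi'}^{\bd'}\in\Um .
\]
Each entry of $\bmu'$ or $\bnu'$ has the form $-u\lambda$, where $\lambda$ is
dominant and $u=s_{i_2}\cdots s_{i_k}$ for some $k\geq1$. As $\bi$ is reduced,
$u^{-1}\alpha_i$ is a positive root, so
$\langle-u\lambda,\alpha_i^\vee\rangle\leq0$. Thus Lemma \ref{reflect} applies to
both $\bmu'$ and $\bnu'$.

Lemma \ref{pass}, the equality $v_{s_i\bmu'}=T_i(v_{\bmu'})$ and Fact \ref{T} (i)
give
\begin{equation}\label{step1}
T_i(y)\,v_{\bmu}=v_{\mu_1}\otimes T_i(y)\,v_{s_i\bmu'}
=v_{\mu_1}\otimes T_i(y\,v_{\bmu'}).
\end{equation}
Next, $f_{s_i\bnu'}\circ F_i=0$ and
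$f_{s_i\bnu'}\circ K_i^{-1}=q^{-h}f_{s_i\bnu'}$, where
$h=\sum_{k\geq2}(\alpha_i,\nu_k)$. Applying \eqref{coF} $d_1$ times, we find
\begin{equation}\label{step2}
f_{\bnu}\circ F_i^{(d_1)}
=q^{-d_1h}\,\bigl(f_{\nu_1}\circ F_i^{(d_1)}\bigr)\otimes f_{s_i\bnu'} .
\end{equation}
We evaluate \eqref{step2} on \eqref{step1}. We have
$f_{\nu_1}(F_i^{(d_1)}v_{\mu_1})=\delta_{c_1,d_1}$ by \eqref{ext}, and
$f_{s_i\bnu'}\circ T_i=f_{\bnu'}$ by Lemma \ref{reflect}. Hence
\[
f_{\bnu}(F_{\bi}^{\bd}\,v_{\bmu})
=q^{-c_1h}\,\delta_{c_1,d_1}\,f_{\bnu'}(F_{\bi'}^{\bd'}\,v_{\bmu'}).
\]
Since $e(\bi,\bc)=c_1h+e(\bi',\bc')$, the induction hypothesis yields
\eqref{delta}. The last assertion follows by linearity.
\end{proof}

\begin{example}
Take $\mathfrak{g}=\mathfrak{sl}_3$, $\bi=(1,2,1)$ and $\bc=(1,0,1)$, so that
$F_{\bi}^{\bc}=F_1F_2$ and $e(\bi,\bc)=1$. The module $V(\varpi_2)$ has the basis
$z_1=v_{\varpi_2}$, $z_2=F_2z_1$, $z_3=F_1z_2$. Omitting the trivial middle factor,
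we have $v_{\bmu}=z_2\otimes z_1$ and $v_{\bnu}=z_3\otimes z_2$. Now
\[
F_1F_2\,v_{\bmu}=q^{-1}v_{\bnu}+z_2\otimes z_3,\qquad F_2F_1\,v_{\bmu}=v_{\bnu}.
\]
So $\ze{\bc}{F_1F_2}=1$ and $\ze{\bc}{F_2F_1}=q$, in agreement with
$F_2F_1=T_1(F_2)+qF_1F_2$.
\end{example}

\section{Preliminaries II: the canonical bases}

Let $\B$ be the canonical basis of $\Um$ \cite[14.4]{Lbook}. It coincides with
Kashiwara's lower global basis \cite{GL}, and it consists of bar-invariant weight
vectors. We need two standard facts about it.

\begin{fact}\label{modules}
Let $\lambda\in P$ be dominant.
\begin{itemize}
\item[(i)] {\normalfont\cite[14.4.11]{Lbook}} The nonzero vectors $b\,v_\lambda$
$(b\in\B)$ form a basis $\B(\lambda)$ of $V(\lambda)$.
\item[(ii)] {\normalfont\cite[28.1.4]{Lbook}} The extremal vectors $v_\gamma$
$(\gamma\in W\lambda)$ belong to $\B(\lambda)$.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[Theorem 11.5]{L91}, \cite[14.4.13]{Lbook}}]\label{positive}
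Let $\mathfrak{g}$ be of type $ADE$. For $b,b'\in\B$,
\[
bb'\in\sum_{b''\in\B}\Nq\,b'',\qquad
\Delta(b)\in\sum_{b_1,b_2\in\B}\Nq\;b_1\otimes K_{\wt b_1}b_2 .
\]
\end{fact}

Lusztig states the second half for the twisted coproduct $r$. The form above follows
from \cite[3.1.5]{Lbook} and the bar-invariance of $\B$.

\begin{remark}
Fact \ref{modules} (ii) is elementary, and in type $ADE$ it can be recovered as
follows. Suppose that $v_\gamma\in\B(\lambda)$ and
$n=\langle\gamma,\alpha_i^\vee\rangle>0$. Let $g$ be the unique element of
$\B(\lambda)$ of weight $s_i\gamma$. Since $F_i^{(n)}\in\B$, we have
$v_{s_i\gamma}=F_i^{(n)}v_\gamma=a\,g$ with $a\in\Nq$ bar-invariant. Also
$v_\gamma=a\,E_i^{(n)}g$, and $E_i^{(n)}$ preserves the
$\mathbb{Z}[q^{\pm1}]$-span of $\B(\lambda)$ \cite[19.3.2]{Lbook}. So $a$ is a unit
of $\mathbb{Z}[q^{\pm1}]$, and therefore $a=1$.
\end{remark}

\section{Positivity of the transition matrices}

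\subsection{The main theorem}
Let $\omega$ be the algebra involution of $U_q(\mathfrak{g})$ with
$\omega(E_i)=F_i$ and $\omega(K_\alpha)=K_{-\alpha}$. The canonical basis of $\Up$ is
$\omega(\B)$. Since $\omega T_i\omega=T'_{i,1}$ \cite[37.2.4]{Lbook}, the PBW basis
of $\Up$ consists of the elements
\[
E_{\bi}^{\bc}=\omega(F_{\bi}^{\bc})
=E_{i_1}^{(c_1)}\,T'_{i_1,1}(E_{i_2}^{(c_2)})\cdots
T'_{i_1,1}\cdots T'_{i_{N-1},1}(E_{i_N}^{(c_N)}).
\]

\begin{theorem}[Positivity]\label{main}
Let $\mathfrak{g}$ be of type $ADE$, and let $\bi$ be any reduced word of $w_0$. For
every $b\in\B$,
\[
b\in\sum_{\bc\in\mathbb{N}^N}\Nq\,F_{\bi}^{\bc}
\qquad\text{and}\qquad
\omega(b)\in\sum_{\bc\in\mathbb{N}^N}\Nq\,E_{\bi}^{\bc}.
\]
\end{theorem}

\subsection{The proof}
Call a basis of weight vectors of a module \emph{positive} if the matrix of every
$b\in\B$ in this basis has all its entries in $\Nq$.

Each $\B(\lambda)$ is positive, because $b\,(b'v_\lambda)=(bb')\,v_\lambda$ and
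Facts \ref{modules} (i) and \ref{positive} apply. If two modules have positive bases,
then the pure tensors of their elements form a positive basis of the tensor product.
This follows from the formula for $\Delta(b)$ in Fact \ref{positive}, since each
$K_\alpha$ acts on a weight vector by a power of $q$.

Now fix $\bc$, and let $\lambda_k$ be the highest weight of $V(\mu_k)=V(\nu_k)$. By
the preceding paragraph, the pure tensors
$\B(\lambda_1)\otimes\cdots\otimes\B(\lambda_N)$ form a positive basis of $V(\bmu)$.
By Fact \ref{modules} (ii), this basis contains $v_{\bmu}$ and $v_{\bnu}$, and
$f_{\bnu}$ is the coordinate function of $v_{\bnu}$. Hence, by Theorem \ref{formula},
\[
\ze{\bc}{b}=q^{e(\bi,\bc)}f_{\bnu}(b\,v_{\bmu})\in\Nq .
\]
Applying $\omega$ gives the assertion for $\Up$. \qed

\begin{remark}
Nothing about $\B$ was used beyond Facts \ref{modules} and \ref{positive}. So, in any
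finite type, a basis of weight vectors of $\Um$ which has the properties stated in
these two facts has a positive expansion in every PBW basis.
\end{remark}

\appendix
\section{Comparison with earlier proofs}

All three algebraic proofs in \cite{Oya} and \cite{Kim}, like ours, take their
positivity from Lusztig's theorem quoted in Fact \ref{positive}, which is proved with
perverse sheaves. We use it for both the product and the coproduct. Those proofs use
it only for the coproduct, and in \cite{Oya} only for certain of its components. The
main difference lies in how one passes from that theorem to the PBW bases.

The proof in the appendix of \cite{Oya} pairs $b$ with a dual PBW element and removes
one letter of $\bi$ at a time. It rests on the following results.
\begin{itemize}
\item[(a)] The subalgebra $\Um\cap T_i(\Um)$ is the kernel of a skew derivation, and
$T_i^{-1}$ preserves the bilinear form on it \cite[38.1.6, 38.2.1]{Lbook}. This
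yields the orthogonality of the PBW basis.
\item[(b)] The automorphism $T_i$ matches the nonzero projections of the elements of
$\B$ to $\Um\cap T_i^{-1}(\Um)$ with their nonzero projections to
$\Um\cap T_i(\Um)$. This is a theorem of Saito \cite{Sai} and Lusztig
\cite[Theorem 1.2]{L96}.
\end{itemize}
Kimura's argument in \cite{Kim} also uses orthogonality. In place of (b), it uses the
fact that the dual root vectors belong to the dual canonical basis (see also
\cite[Section 2.1]{Cal}), which is again a compatibility between the $T_i$ and $\B$.

In our proof, the symmetries $T_i$ appear only in Section \ref{sec:formula}, where
$\B$ does not appear. The only link between the two is Fact \ref{modules} (ii), on
one dimensional weight spaces. Lemmas \ref{reflect} and \ref{pass}, proved above from
the definitions and Fact \ref{T}, take the place of both (a) and (b). The proof also
exhibits each entry of the transition matrix, up to a power of $q$, as a single matrix
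coefficient in one finite dimensional module.

\end{document}
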